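\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{repnondeg}{Theorem \ref{thmnondeg}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{pnum}{\begin{enumerate}[topsep=2pt,itemsep=0pt,label={\normalfont(\roman*)}]}{\end{enumerate}}

\newcommand{\A}{\mathcal{A}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\E}{\mathbb{A}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathsf{t}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Proj}{\operatorname{\mathsf{Proj}}}
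\newcommand{\Hbdy}{\mathsf{Hbdy}}
\newcommand{\Surf}{\mathsf{Surf}}
\newcommand{\framed}{\mathsf{f}E_2}
\newcommand{\Rexf}{\mathsf{Rex}^{\mathsf{f}}}
\newcommand{\vect}{\mathsf{vect}}

\begin{document}

\begin{center}
\textbf{\large Reflection Equivariance and Modularity via Disk Slides}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
A theorem of Woike identifies the modified traces on a finite ribbon category with the ways of making its spaces of conformal blocks compatible with orientation reversal. It also asserts that a modular functor with this compatibility is Lyubashenko's modular functor for a modular category. We give a short proof. The trace is obtained by an explicit formula from a pairing on the disk. The statements about modular functors follow from two mapping classes of the two-holed torus, which slide one hole around the meridian and around the longitude. No factorization homology, skein modules or Nakayama functors are needed. The proof of modularity does not use orientation reversal at all: every finite ribbon category that extends to a modular functor is modular.
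\end{abstract}

\tableofcontents

\section{Introduction and summary}

A finite ribbon category $\A$ defines \emph{spaces of conformal blocks} for surfaces of genus zero. In operadic terms, it is a cyclic algebra over the framed $E_2$-operad $\framed$ with values in the bicategory $\Rexf$ of finite categories and right exact functors~\cite{MW23}. The cyclic algebras that arise in this way are called \emph{strongly rigid and simple} in~\cite{Woi25}. They always extend to a system $\hA$ of handlebody group representations, the \emph{ansular functor} of $\A$~\cite{MW24a}. They may or may not extend to a \emph{modular functor}, a notion that we use in the sense of Brochier-Woike~\cite{BW26}.

The subject of this article is the following result, in which a bar denotes orientation reversal and $\dagger$ the dualization of blocks and labels.

\begin{theorem}[{Woike \cite[Theorem~5.11]{Woi25}}]\label{thmmain}
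For a finite ribbon category $\A$ over an algebraically closed field $k$, there are canonical bijections between the following structures:
\begin{pnum}
\item Two-sided modified traces on $\Proj\A$. Any two of them differ by a factor in $k^\times$.
\item $\mathbb{Z}_2$-homotopy fixed point structures on the cyclic $\framed$-algebra $\A$ for the involution $\A\mapsto\bar\A^\dagger$, relative to the non-cyclic fixed point structure given by the rigid pivotal duality.
\item Natural isomorphisms
\begin{equation}\label{eqhbdy}
\hA(\bar H;P_1,\dots,P_n)\cong\hA(H;P_n^\vee,\dots,P_1^\vee)^*\ ,\qquad P_i\in\Proj\A\ ,
\end{equation}
for handlebodies $H$ with an embedded disk on each component, which respect gluing, are involutive, and restrict on the non-cyclic $\framed$-algebra to the isomorphisms given by the rigid pivotal duality.
\end{pnum}
Fix such a structure and assume that $\A$ extends to a modular functor $\F$. Then $\A$ is modular and $\F$ is equivalent to Lyubashenko's modular functor. Moreover, \eqref{eqhbdy} extends to isomorphisms
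\begin{equation}\label{eqsurf}
\F(\bar\Sigma;P_1,\dots,P_n)\cong\F(\Sigma;P_n^\vee,\dots,P_1^\vee)^*
\end{equation}
for all surfaces with boundary in each component. These have the same three properties and intertwine the projective mapping class group actions.
\end{theorem}

In \cite{Woi25}, the first half is proved by expressing the involution through the Nakayama functor and the distinguished invertible object, and then invoking the description of modified traces as trivializations of that object. The second half rests on the classification of modular functors by factorization homology and on its comparison with admissible skein theory. From the skein modules of $\mathbb{S}^3$ and $\mathbb{S}^2\times\mathbb{S}^1$ one deduces that the Drinfeld map is invertible, and Shimizu's theorem~\cite{Shi19} then gives modularity. We know of no other proof. The one below uses none of these tools.

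\subsection*{Traces from the disk}
A structure as in (ii) is determined by its value on the disk, which is a perfect pairing $\beta$ between $\A(P,I)$ and $\A(I,P)$. The modified trace is characterized by $\tr_P(gf)=\beta(f,g)$. Its axioms, as well as the involutivity of the fixed point structure, are verified by moving morphisms from one argument of $\beta$ to the other (Proposition~\ref{proptrace}).

\subsection*{Modularity from two slides}
Take a solid torus with two disks on its boundary. We may slide the first disk around the meridian or around the longitude. Both slides are diffeomorphisms of the solid torus, so their action is known from $\A$ alone. They are conjugate on the boundary surface, and hence in any modular functor. Now let the moving disk carry a transparent label $X$. Then the first slide acts trivially, and therefore so does the second. But the second slide winds an $X$-colored strand around the handle, and this is invisible only if $X$ is a direct sum of unit objects. This gives more than Theorem~\ref{thmmain} asks for:

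\begin{repnondeg}
A finite ribbon category that extends to a modular functor is modular.
\end{repnondeg}

In \cite[Proposition~5.8]{Woi25} the category is assumed to be unimodular, and the result is still quoted with the corresponding reflection hypothesis in~\cite{MW26}.

The same two slides show that, for modular $\A$, only scalars commute with all slides (Proposition~\ref{propschur}). Consequently $\hA$ determines the action of every mapping class up to a scalar. This yields both the comparison with Lyubashenko's construction and~\eqref{eqsurf}.

\subsection*{Relation to earlier work}
The duality operation and the notion of reflection equivariance are due to Woike; we prove what we need about them. Apart from textbook material, we use the descriptions of cyclic $\framed$-algebras and of the handlebody operad \cite{Gia11,MW23,MW24a,MW24b} and the existence of Lyubashenko's modular functor \cite{Lyu95,BW26}. These inputs underlie the very statement of Theorem~\ref{thmmain}. They are listed as (A), (B) and (C) in Section~\ref{secprelim}.

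The semisimple precursors of Theorem~\ref{thmnondeg} are \cite[Theorem~5.5.1]{BK01} and the proof by Bartels-Douglas-Henriques~\cite{BDH17}, by means of conformal blocks, that an irreducible transparent sector of a conformal net of finite index is trivial. We claim no originality for the idea of testing a transparent object on a torus. Slides are the framed form of Birman's point-pushing maps, see~\cite[Section~4.2]{FM12}; Koberda-Santharoubane~\cite{KS18} used them to prove irreducibility of $SU(2)$ quantum representations. That genus zero determines a modular functor is a result of Andersen-Ueno~\cite{AU12} and, in general, of Brochier-Woike~\cite{BW26}. Our direct proof for modular categories follows the pattern of \cite{Rob94,AS96}, with slides in the role of the skein or moduli algebra. Finally, the passage between traces and pairings of $\A(P,I)$ with $\A(I,P)$ is closely related to the constructions in \cite{GKP22,CGP23}.

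\section{Preliminaries on ribbon categories and modular algebras}\label{secprelim}

\subsection{Finite ribbon categories}\label{secribbon}
Throughout, $\A$ is a finite ribbon category \cite{EGNO15} with simple unit $I$, braiding $c$ and twist $\theta$. We suppress the coherence isomorphisms of the monoidal and pivotal structures, and write
\[
b_X:I\to X\otimes X^\vee,\quad d_X:X^\vee\otimes X\to I,\quad \tilde b_X:I\to X^\vee\otimes X,\quad \tilde d_X:X\otimes X^\vee\to I
\]
for the duality morphisms. The projective objects coincide with the injective ones and form a tensor ideal closed under duals. Tensoring with a non-zero object is exact and faithful. An object $X$ is \emph{transparent} if $c_{X,Z}c_{Z,X}=\id$ for all $Z$, and \emph{trivial} if it is a direct sum of copies of $I$. The category is \emph{modular} if all transparent objects are trivial.

The monoidal product induces an exact functor $T:\A\boxtimes\A\to\A$ \cite[Proposition~1.11.2]{EGNO15}. It is faithful because it annihilates no simple object. Consider the end $\Delta=\int_X X\boxtimes X^\vee$ with its projections $\pi_X$, and put
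\[
\E:=T(\Delta)\ ,\qquad p_X:=T(\pi_X):\E\to X\otimes X^\vee\ ,\qquad \varepsilon:=p_I:\E\to I\ .
\]
To make these concrete, write the linear category $\A$ as the category of finite-dimensional left modules over a finite-dimensional algebra $R$. Then $X\boxtimes Y^\vee\mapsto\operatorname{Hom}_k(Y,X)$ identifies $\A\boxtimes\A$ with $R$-bimodules, $\Delta$ with $R$, and $\pi_X$ with the action map $R\to\operatorname{End}_k(X)$. Let $\mathfrak a=\ker\pi_I$. Since $I$ is simple, $R/\mathfrak a\cong\operatorname{End}_k(I)$. Since $T$ is exact, we obtain:
\begin{itemize}[topsep=2pt,itemsep=0pt]
\item An object is trivial if and only if $\mathfrak a$ annihilates it.
\item The map $\varepsilon$ is an epimorphism with kernel $T(\mathfrak a)$.
\item For the regular module $R$, the map $p_R$ is a monomorphism.
\end{itemize}

\subsection{A reminder on cyclic algebras and ansular functors}
A modular algebra $F$ over a modular operad, with underlying category $\A$, has a non-degenerate symmetric pairing $\kappa:\A\boxtimes\A\to\vect$. It assigns a right exact functor $F(o;-):\A^{\boxtimes n}\to\vect$ to each operation $o$ with $n$ legs, functorially in $o$. Gluing two legs corresponds, through coherent isomorphisms, to inserting the copairing of $\kappa$. Cyclic algebras are defined in the same way, without self-gluings; see \cite[Section~2]{MW23}. Regarding one leg as an output gives a functor $\mu_o$ with $F(o;X,Y)=\kappa(\mu_o(X),Y)$. These functors form the underlying non-cyclic algebra.

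Let $\Hbdy$ be the modular operad of handlebodies with parametrized disks in their boundary. Its genus zero part is $\framed$. We need two known facts.
\begin{itemize}[topsep=2pt,itemsep=2pt]
\item[(A)] A cyclic structure on a balanced braided category consists of a non-degenerate pairing $\kappa$ and an isomorphism $\kappa\cong\lambda\circ\otimes$, subject to conditions, where $\lambda=\kappa(I,-)$ is the value on the disk. Isomorphisms between two cyclic structures that are the identity on the non-cyclic algebra correspond bijectively to natural isomorphisms between their functors $\lambda$, equivalently between their dualizing objects \cite{MW23}, \cite[Theorem~4.2]{MW24b}.
\item[(B)] $\Hbdy$ is the groupoid-valued derived modular envelope of $\framed$ \cite{Gia11,MW24a}. That is, for every groupoid-valued modular operad $\mathcal P$, restriction is an equivalence from the groupoid of modular operad maps $\Hbdy\to\mathcal P$ to that of cyclic operad maps $\framed\to\mathcal P$.
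\end{itemize}

The ribbon category $\A$ is the cyclic algebra with $\lambda=\A(-,I)^*$. Its copairing is $\Delta$, and $\hA$ is its extension by (B). Gluing together the two inputs of a ball with three disks gives a solid torus $H_1$ with one output; its operation is the object $\E$. We \emph{join} two handlebodies by gluing their outputs to the inputs of such a ball, which tensors their operations. The join $H_g$ of $g$ copies of $H_1$ therefore gives $\E^{\otimes g}$, and for any $H$ of genus $g$ we find
\begin{equation}\label{eqblocks}
\hA(H;X_1,\dots,X_n)^*\cong\A(\E^{\otimes g}\otimes X_1\otimes\dots\otimes X_n,I)\ .
\end{equation}
We call these spaces \emph{dual blocks}. With an output labeled by $Y^\vee$, the dual block is $\A(\mu_H(X),Y)$.

Cut $H$ along a disk and label the two new disks by $Z$ and $Z^\vee$. Then $\pi_Z$ induces a map from the dual block of the cut handlebody to that of $H$, which we call \emph{sewing with label $Z$}. By the axioms of a modular algebra, sewing maps commute with each other and with diffeomorphisms. Sewing the output of one ball to an input of another is composition of morphisms.

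\subsection{A reminder on modular functors}\label{secmf}
We write $\partial H$ for the boundary of $H$ with the interiors of the embedded disks removed. Recall that $\Map(H)$ is a subgroup of $\Map(\partial H)$, and that a properly embedded disk in $H$ is determined up to isotopy by the isotopy class of its boundary~\cite{Hen20}.

A \emph{modular functor} \cite[Section~3]{BW26} is a modular algebra $\F$ over an \emph{extension} $\Q\to\Surf$ of the surface operad. An extension is a map of groupoid-valued modular operads with connected homotopy fibers and a section over genus zero, such that filling a boundary circle with a disk induces an equivalence of homotopy fibers (\emph{insertion of vacua}). Equivalence of modular functors is generated by pullback along maps of extensions.

By (B) the section extends to a map $\Hbdy\to\Q$, which is essentially surjective. We may thus take the objects of $\Q$ to be the handlebodies, and regard mapping classes of handlebodies as morphisms of $\Q$. If $\F$ extends $\A$, its restriction to $\Hbdy$ is $\hA$, again by (B). A morphism $H\to H'$ in $\Q$ over a mapping class $f:\partial H\to\partial H'$ is called a \emph{lift} of $f$. The conditions on the homotopy fibers say:
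\begin{itemize}[topsep=2pt]
\item[(L)] Every $f$ has a lift. Filling a boundary circle is a bijection from the lifts of $f$ to the lifts of the resulting mapping class.
\end{itemize}
It is not assumed that lifts of the identity act by scalars. Our last input is:
\begin{itemize}[topsep=2pt]
\item[(C)] For modular $\A$, Lyubashenko's construction is a modular functor extending $\A$ \cite{Lyu95}, \cite[Section~8.2]{BW26}.
\end{itemize}

\section{A duality operation for positive algebras}\label{secdual}

Theorem~\ref{thmmain} dualizes only blocks with at least one label. We therefore define a \emph{positive algebra} like a cyclic or modular algebra, but omit the operations without legs and the gluings that produce them. Equivalently, it is a map to the endomorphism operad in which the term without legs has been replaced by a point. In particular, (B) applies to positive algebras.

We call a positive algebra $F$ on $\A$ \emph{tame} if each $F(o;-)$ is exact on the Deligne product of the remaining arguments once a projective object is inserted in any one argument. By \eqref{eqblocks}, $\hA$ is tame, since $\A(-\otimes P,I)\cong\A(-,P^\vee)$ is exact for projective $P$. Hence so is any modular functor extending $\A$.

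\subsection{The dual algebra}
Let $\vee$ act factorwise on $\A^{\boxtimes n}$. For a right exact functor $G:\A^{\boxtimes n}\to\vect$, let $G^\dagger$ be the right exact functor that agrees with $G(-^\vee)^*$ on projective objects. A natural transformation from a right exact functor to any linear functor extends uniquely from projective objects, as one sees by taking projective presentations. So there is a unique transformation
\[
\nu_G:G^\dagger\to G(-^\vee)^*
\]
that is the identity on projective objects. It is invertible if $G$ is exact.

\begin{lemma}\label{lemdual}
Let $F$ be a tame positive algebra. Then the functors $F(o;-)^\dagger$, with morphisms acting by inverse transposes, form a tame positive algebra $F^\dagger$, and $F^{\dagger\dagger}=F$ canonically. The non-cyclic operations of $F^\dagger$ are $X\mapsto\mu_o(X^\vee)^\vee$.
\end{lemma}

\begin{proof}
By tameness, $\nu$ gives $F^\dagger(o;X)=F(o;X^\vee)^*$ as soon as one label is projective. This implies the tameness of $F^\dagger$.

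Let $\kappa$ be the pairing of $F$ and $C$ its copairing. For an exact functor $G:\A\to\vect$, set $W=(G\boxtimes\id)C$. We claim that
\begin{equation}\label{eqW}
W\text{ is projective}\qquad\text{and}\qquad(G^\dagger\boxtimes\id)C^\vee=W^\vee\ .
\end{equation}
Indeed, $G\cong\kappa(W,-)\cong\A(-,DW)^*$ for the anti-equivalence $D$ defined by $\kappa$. Thus $DW$ is injective and $W$ projective. The functors $M\mapsto(G^\dagger\boxtimes\id)M^\vee$ and $M\mapsto((G\boxtimes\id)M)^\vee$ are exact and agree on pure tensors, which gives the second claim. For $G=\kappa(P^\vee,-)$ with $P$ projective, \eqref{eqW} shows that $C^\vee$ is a copairing for $\kappa^\dagger$.

Suppose that $o$ is obtained by gluing, and let $G$ be the product of the values of $F$ on the pieces. For projective external labels $P$, we define the gluing map of $F^\dagger$ as
\[
G^\dagger(P,C^\vee,\dots,C^\vee)\xrightarrow{\ \nu_G\ }G(P^\vee,C,\dots,C)^*\cong F(o;P^\vee)^*=F^\dagger(o;P)\ .
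\]
By its uniqueness, $\nu$ is natural in $G$, compatible with permutations of the arguments, and may be applied to the copies of $C^\vee$ one after another. The coherence conditions for these maps are therefore the transposes of those for $F$.

Invertibility can be checked for one pair of legs at a time. For a self-gluing it follows from tameness, because a projective external label remains. If two different operations are glued, one of them retains an external label. After inserting $P^\vee$ we thus have $G=G_1\boxtimes G_2$ with $G_1$ exact. By \eqref{eqW} for $G_1$, the map in question is $\nu_{G_2}$ at the projective object $W^\vee$, hence invertible.

Transposing twice gives back $F$. Finally, for projective $Q$ and arbitrary $X$ we have
\[
F^\dagger(o;X,Q)=\kappa(\mu_o(X^\vee),Q^\vee)^*=\kappa^\dagger(\mu_o(X^\vee)^\vee,Q)\ .\qedhere
\]
\end{proof}

\subsection{Homotopy fixed points}
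Combining $\dagger$ with orientation reversal gives the involution $F\mapsto F^\star:=\bar F^\dagger$ of \cite{Woi25}. Explicitly,
\[
F^\star(H;P)=F(\bar H;P^\vee)^*\qquad\text{for projective }P\ .
\]
It acts on isomorphisms of algebras by inverse transposition. Labels stay attached to their disks; the reversed order in \eqref{eqhbdy} records that a reflection reverses the order of the disks on a standard ball.

By Lemma~\ref{lemdual}, the monoidal product of $\A^\star$ is $(Y^\vee\otimes X^\vee)^\vee$. Both the reflection and $\dagger$ invert the braiding and the twist. Those of $\A^\star$ are therefore $(c_{X^\vee,Y^\vee})^\vee=c_{X,Y}$ and $(\theta_{X^\vee})^\vee=\theta_X$. So the rigid pivotal duality identifies the non-cyclic algebras underlying $\A^\star$ and $\A$. This is the non-cyclic fixed point structure in Theorem~\ref{thmmain}, and we treat it as the identity. A fixed point structure relative to it \cite[Definition~4.10]{Woi25} then unpacks as follows.

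\begin{definition}\label{defrefl}
Let $F$ be $\A$ or $\hA$. A \emph{reflection equivariant structure} on $F$ is an isomorphism $\varphi:F^\star\to F$ of positive algebras that is the identity on the non-cyclic $\framed$-algebra and satisfies $\varphi\circ\varphi^\star=\id$.
\end{definition}

For $F=\A$ this is structure (ii) of Theorem~\ref{thmmain}, and for $F=\hA$ it is structure (iii). The components of $\varphi$ are perfect pairings
\[
\langle-,-\rangle_H:F(H;P)^*\otimes F(\bar H;P^\vee)^*\to k\ ,
\]
and the involutivity condition $\varphi\circ\varphi^\star=\id$ reads $\langle u,v\rangle_H=\langle v,u\rangle_{\bar H}$.

\section{Reflection equivariance and modified traces}

\subsection{A reminder on modified traces}
A \emph{two-sided modified trace} on $\Proj\A$ is a family of linear forms $\tr_P:\A(P,P)\to k$ with the following three properties. It is cyclic: $\tr_P(gf)=\tr_Q(fg)$ for $f:P\to Q$ and $g:Q\to P$. It is non-degenerate: this pairing of $f$ and $g$ is perfect. For every $X\in\A$, the trace of an endomorphism of $P\otimes X$ or of $X\otimes P$ equals $\tr_P$ of its partial trace over $X$.

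\subsection{The pairing on the disk}
By (A), an isomorphism $\varphi:\A^\star\to\A$ that is the identity on the non-cyclic algebra is the same as its value on the disk. After identifying $\A(P^\vee,I)$ with $\A(I,P)$, this value is a family of perfect pairings $\beta_P:\A(P,I)\otimes\A(I,P)\to k$ for projective $P$ such that
\begin{equation}\label{eqnatural}
\beta_P(fh,g)=\beta_Q(f,hg)\qquad\text{for}\quad I\xrightarrow{\,g\,}P\xrightarrow{\,h\,}Q\xrightarrow{\,f\,}I\ .
\end{equation}
We call such a family a \emph{disk pairing}. Again by (A), involutivity can be checked on the disk, where it reads
\begin{equation}\label{eqsym}
\beta_P(f,g)=\beta_{P^\vee}(g^\vee,f^\vee)\ .
\end{equation}

\begin{proposition}\label{proptrace}
Every disk pairing satisfies \eqref{eqsym}. The formula $\beta_P(f,g)=\tr_P(gf)$ defines a bijection from two-sided modified traces to disk pairings. Any two disk pairings differ by a factor in $k^\times$.
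\end{proposition}

\begin{proof}
Given $\beta$, define
\begin{equation}\label{eqtrace}
\tr_P(h):=\beta_{P\otimes P^\vee}\big(\tilde d_P,(h\otimes\id)b_P\big)\ .
\end{equation}
For $f:P\to I$ and $g:I\to P$ we have $(gf\otimes\id)b_P=g\otimes f^\vee$. Using \eqref{eqnatural} to move either $\id\otimes f^\vee$ or $g\otimes\id$ into the first argument, we get
\[
\beta_P(f,g)=\tr_P(gf)=\beta_{P^\vee}(g^\vee,f^\vee)\ .
\]
This proves \eqref{eqsym} and recovers $\beta$ from $\tr$.

Next we check that $\tr$ is a modified trace. For $f:P\to Q$ and $g:Q\to P$, equation \eqref{eqnatural} gives
\[
\tr_P(gf)=\beta_{Q\otimes P^\vee}\big(\tilde d_P(g\otimes\id),(f\otimes\id)b_P\big)\ .
\]
This is a perfect pairing because $\beta$ is. It equals $\tr_Q(fg)$ because $(f\otimes\id)b_P=(\id\otimes f^\vee)b_Q$ and $\tilde d_P(g\otimes f^\vee)=\tilde d_Q(fg\otimes\id)$. For $h:P\otimes X\to P\otimes X$, write $\tilde d_{P\otimes X}=\tilde d_P(\id\otimes\tilde d_X\otimes\id)$ and move the second factor into the second argument in \eqref{eqtrace}. That argument becomes $(h'\otimes\id)b_P$, where $h'$ is the partial trace of $h$. This is the right partial trace property.

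In a ribbon category, the map $w=c_{P,P^\vee}(\theta_P\otimes\id)$ satisfies $\tilde d_P=d_Pw$, $\tilde b_P=wb_P$ and $w(h\otimes\id)=(\id\otimes h)w$ for $h:P\to P$. Hence $\tr_P(h)=\beta_{P^\vee\otimes P}(d_P,(\id\otimes h)\tilde b_P)$. This is the mirror image of \eqref{eqtrace}, so the left partial trace property follows in the same way.

Conversely, let $\tr$ be a two-sided modified trace and put $\beta_P(f,g)=\tr_P(gf)$. Cyclicity gives \eqref{eqnatural}. The map $\A(X,P)\to\A(P,X)^*$, $g\mapsto\tr_P(g\circ-)$, is natural in $X$ and invertible for projective $X$. Both sides send cokernels to kernels, so it is invertible for $X=I$ as well. Thus $\beta$ is a disk pairing. Formula \eqref{eqtrace} returns $\tr$, because $(h\otimes\id)b_P\tilde d_P$ has right partial trace $h$.

Lastly, two disk pairings differ by a natural automorphism of $\lambda=\A(-,I)^*$, that is, by an element of $\operatorname{Aut}(I)=k^\times$.
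\end{proof}

\section{Disk slides and the non-degeneracy of the braiding}

\subsection{Slides}
Let $H$ be a handlebody with two disks $x$ and $y$. A \emph{slide} is a mapping class of $\partial H$ that becomes trivial when the hole $x$ is filled. Slides form a normal subgroup of $\Map(\partial H)$. They lie in $\Map(H)$, because a diffeomorphism of the closed boundary surface that is isotopic to the identity extends over $H$ by means of a collar. In particular, they are morphisms in every extension $\Q$.

\begin{lemma}\label{lemconj}
Let $\xi$ be a lift of $f\in\Map(\partial H)$ and let $s$ be a slide. Then $\xi s\xi^{-1}$ equals the slide $fsf^{-1}$ in $\Q$.
\end{lemma}

\begin{proof}
Both are lifts of $fsf^{-1}$, and both become the identity when $x$ is filled. Now apply (L).
\end{proof}

Let $H_g^+$ be obtained by gluing $H_g$ to the first input of a ball with three disks. We call the other input $x$ and the output $y$. The operation of $H_g^+$ is $X\mapsto\E^{\otimes g}\otimes X$, so a slide $s$ acts by automorphisms $s_X$ of $\E^{\otimes g}\otimes X$. The next lemma is the only topological computation that we need. It involves the morphism
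\[
\rho_X:=(\id_X\otimes d_X)(p_X\otimes\id_X):\E\otimes X\to X\ ,
\]
which corresponds to $p_X$ under duality.

\begin{lemma}\label{lemtorus}
There are slides $m$ and $\ell$ of $H_1^+$, conjugate in $\Map(\partial H_1^+)$, such that for all $X\in\A$:
\begin{pnum}
\item $m_X$ is the double braiding of the second tensor factor of $\Delta$ with $X$.
\item $\rho_X\circ\ell_X=\varepsilon\otimes h_X$ for some $h_X:X\to X$.
\end{pnum}
\end{lemma}

\begin{proof}
Give the boundary torus coordinates $(u,v)\in\mathbb R^2/\mathbb Z^2$ in which the curves $u=\mathrm{const}$ bound disks. Let $x$ and $y$ be round disks of radius $1/10$ around $(0,0)$ and $(1/2,1/2)$. The disks $D_\pm$ at $u=\pm1/4$ cut the solid torus into a ball $B_x$ containing $x$ and a ball $B_y$ containing $y$. We identify each of them with the standard ball with three disks, as follows. The inputs of $B_x$ are one side of $D_-$ and $x$, and its output is $D_+$. The inputs of $B_y$ are the other side of $D_-$ and $D_+$, and its output is $y$. Gluing along $D_+$ gives the operation
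\[
(Z',Z'',X)\longmapsto Z'\otimes(Z''\otimes X)\ ,
\]
and gluing along $D_-$ inserts $\Delta$ for $Z'\boxtimes Z''$. This identifies the solid torus with $H_1^+$.

Let $\tau_\pm$ and $\tau_x$ be the Dehn twists about $\partial D_\pm$ and $\partial x$, with the handedness for which Dehn twists act by $\theta$. Put $m=\tau_+\tau_-^{-1}\tau_x^{-1}$. This is a slide, since $\partial D_+$ and $\partial D_-$ become isotopic when $x$ is filled. It is supported in $B_x$, where it acts by
\[
\theta_{Z''\otimes X}(\theta_{Z''}\otimes\theta_X)^{-1}=c_{X,Z''}c_{Z'',X}\ .
\]
This proves (i).

Choose a smooth even function $\phi:\mathbb R/\mathbb Z\to[0,1]$ that equals $1$ within distance $1/5$ of $0$ and equals $0$ within distance $1/5$ of $1/2$. Then $\tau_+\tau_-^{-1}$ is represented by $(u,v)\mapsto(u,v\pm\phi(u))$. One of the two rotations of the torus by a right angle conjugates this map to
\[
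t:(u,v)\longmapsto(u+\phi(v),v)\ .
\]
The rotation preserves $x$ and $y$. We correct it near these disks so that it respects their parametrizations; this does not affect the conjugate, which is the identity there. Since $\tau_x$ is central, $\ell:=t\tau_x^{-1}$ is conjugate to $m$, and in particular a slide.

The curve $\ell(\partial D_-)$ is the graph $u=-1/4+\phi(v)$. Interpolate linearly between it and the curve $u=1/4$. At the heights $v$ occupied by $x$, the curves stay at $u=1/4$. At the heights occupied by $y$, they stay in $|u|\le1/4$. So this isotopy avoids both disks, and we may represent $\ell$ by a diffeomorphism of $H_1^+$ that takes $D_-$ to $D_+$.

Let $V_\pm$ be the image of sewing along $D_\pm$ with label $I$, a subspace of the dual block $\A(\E\otimes X,X)$. Sewing commutes with diffeomorphisms, so $V_+=V_-\circ\ell_X^{-1}$. By definition, $V_-$ consists of the morphisms $\varepsilon\otimes h$ with $h:X\to X$. For (ii) it remains to show that $\rho_X\in V_+$. Take the vector $d_X:X^\vee\otimes X\to I$ for $B_x$ and the vector $\id:X\otimes I\to X$ for $B_y$. Sewing along $D_+$ with label $I$ gives $\id_X\otimes d_X$. Sewing this along $D_-$ with label $X$ gives $\rho_X$. Performing the two sewings in the other order shows that $\rho_X\in V_+$.
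\end{proof}

\subsection{Non-degeneracy of the braiding}

\begin{theorem}\label{thmnondeg}
A finite ribbon category that extends to a modular functor is modular.
\end{theorem}

\begin{proof}
Let $X$ be transparent. Then $m_X=\id$ by Lemma~\ref{lemtorus}~(i). Since $\A$ extends to a modular functor, Lemma~\ref{lemconj} shows that $\ell_X$ is conjugate to $m_X$, so $\ell_X=\id$. By Lemma~\ref{lemtorus}~(ii) we get $\rho_X=\varepsilon\otimes h_X$, which means $p_X=(h_X\otimes\id)b_X\circ\varepsilon$. Hence $p_X=T(\pi_X)$ vanishes on $\ker\varepsilon=T(\mathfrak a)$. As $T$ is faithful, $\pi_X$ vanishes on $\mathfrak a$. So $\mathfrak a$ annihilates $X$, and $X$ is trivial.
\end{proof}

\subsection{Slides determine the modular functor}

\begin{proposition}\label{propschur}
Let $\A$ be modular, and let $z$ be an endomorphism of $\E^{\otimes g}$ such that $z\otimes\id_X$ commutes with $s_X$ for all slides $s$ of $H_g^+$ and all $X\in\A$. Then $z$ is a scalar.
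\end{proposition}

\begin{proof}
We use induction on $g$. For $g=0$ the claim is $\operatorname{End}(I)=k$. Let $g\ge1$ and $W=\E^{\otimes(g-1)}$. Since $H_g^+$ is the join of $H_{g-1}$ and $H_1^+$, the map $z\otimes\id_X$ commutes with $\id_W\otimes m_X$ and $\id_W\otimes\ell_X$.

\emph{Step 1: $\chi:=(\id_W\otimes\varepsilon)z$ has the form $z'\otimes\varepsilon$ with $z':W\to W$.}
The double braiding with $I$ is trivial, so $(\varepsilon\otimes\id_X)m_X=\varepsilon\otimes\id_X$. Consequently
\begin{equation}\label{eqchi}
(\chi\otimes\id_X)\circ\big(\id_W\otimes(m_X-\id)\big)=0\ .
\end{equation}
Let $\eta^X_Z:Z\otimes X\otimes X^\vee\to Z$ be the morphism that corresponds to $c_{X,Z}c_{Z,X}-\id$ under duality; it is natural in $Z$. Let $\mathfrak n\subset\Delta=R$ be the sum, over all $X$, of the images of the component of $\id\boxtimes\eta^X$ at $\Delta$. By Lemma~\ref{lemtorus}~(i), equation \eqref{eqchi} says that $\chi$ vanishes on $W\otimes T(\mathfrak n)$. By naturality and exactness, every $\id\boxtimes\eta^X$ vanishes at $\Delta/\mathfrak n$. Now forget the left $R$-action. The right module $R/\mathfrak n$ is then an object of the second copy of $\A$ at which all $\eta^X$ vanish. It is thus transparent, and hence trivial. Therefore $\mathfrak a\subset\mathfrak n$, and $\chi$ vanishes on $W\otimes T(\mathfrak a)$. The latter is the kernel of the epimorphism $\id_W\otimes\varepsilon$, which proves the claim.

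\emph{Step 2: $z=z'\otimes\id_\E$.}
The difference $z_0=z-z'\otimes\id_\E$ satisfies $(\id_W\otimes\varepsilon)z_0=0$, and $z_0\otimes\id_X$ commutes with $\id_W\otimes\ell_X$. Lemma~\ref{lemtorus}~(ii) gives
\[
(\id_W\otimes\rho_X)(z_0\otimes\id_X)=(\id_W\otimes\varepsilon\otimes h_X)(z_0\otimes\id_X)(\id_W\otimes\ell_X^{-1})=0\ .
\]
Thus $(\id_W\otimes p_X)z_0=0$ for all $X$. Since $p_R$ is a monomorphism, $z_0=0$.

\emph{Step 3: $z'$ is a scalar.}
A half twist identifies $H_g^+$ with the join of $H_1$ and $H_{g-1}^+$. It acts by $c_{W,\E}\otimes\id_X$, and so turns $z\otimes\id_X$ into $\id_\E\otimes z'\otimes\id_X$. This map therefore commutes with $\id_\E\otimes s_X$ for all slides $s$ of $H_{g-1}^+$. As $\E\otimes-$ is faithful, the induction hypothesis applies to $z'$.
\end{proof}

\begin{proposition}\label{propunique}
Let $\A$ be modular, and let $\F$ and $\F'$ be algebras over extensions $\Q$ and $\Q'$ that both restrict to $\hA$. If $\xi$ and $\xi'$ are lifts of the same mapping class $f:\partial H\to\partial H'$ to $\Q$ and $\Q'$, then $\F'(\xi')\in k^\times\cdot\F(\xi)$. The same holds for positive algebras if $H$ has at least one disk.
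\end{proposition}

\begin{proof}
After composing with a diffeomorphism of handlebodies, we may assume $H=H'$. Suppose first that $H=H_g$. Then $z=\F(\xi)^{-1}\F'(\xi')$ is an automorphism of $\E^{\otimes g}$. Extend $f$, $\xi$ and $\xi'$ by the identity to $H_g^+$. By Lemma~\ref{lemconj}, both $\F(\xi)\otimes\id_X$ and $\F'(\xi')\otimes\id_X$ conjugate $s_X$ to $(fsf^{-1})_X$, for every slide $s$. So $z$ is a scalar by Proposition~\ref{propschur}.

A general $H$ is obtained by gluing a ball with disks to $H_g$. Choose $f_0\in\Map(\partial H_g)$ that induces the same mapping class of the closed surface as $f$, and extend it by the identity to $\partial H$. Then $ff_0^{-1}$ is trivial on the closed surface and hence lies in $\Map(H)$, where $\F$ and $\F'$ agree. We may therefore assume $f=f_0$. By (L), the lifts of $f_0$ on $H_g$ and those on $H$ both map bijectively to the lifts on the closed surface. So $\xi$ and $\xi'$ are obtained from lifts on $H_g$ by gluing with the identity, and the first case applies.
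\end{proof}

\subsection{The proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
The bijection between (i) and (ii), and the uniqueness of the trace up to a scalar, are Proposition~\ref{proptrace}.

By Lemma~\ref{lemdual}, $\hA^\star$ is a positive $\Hbdy$-algebra with genus zero part $\A^\star$. An isomorphism $\varphi:\A^\star\to\A$ over the identity of $\A$ identifies the two pairings, and thereby the two endomorphism operads. By (B), it extends uniquely to an isomorphism $\hA^\star\to\hA$ of positive algebras. By the same uniqueness, $\varphi\circ\varphi^\star=\id$ holds for the extension if and only if it holds in genus zero. This is the bijection between (ii) and (iii). For disconnected handlebodies one takes tensor products.

Now let $\F$ be a modular functor over $\Q$ that extends $\A$. By Theorem~\ref{thmnondeg}, $\A$ is modular. Define a modular operad $\Q_\A$ whose objects are the handlebodies and whose morphisms $H\to H'$ are the pairs $(f,\psi)$, where $f:\partial H\to\partial H'$ is a mapping class and $\psi\in k^\times\cdot\F(\xi)$ for a lift $\xi$ of $f$. These pairs are closed under composition and gluing, and they include the mapping classes of handlebodies with their action. By Proposition~\ref{propunique}, $\Q_\A$ does not depend on $\F$. The functor $\hA(H;-)$ is non-zero, because $\varepsilon^{\otimes g}\neq0$ in \eqref{eqblocks}. Hence the morphisms over a given $f$ form a $k^\times$-torsor. Filling a boundary circle is a map of torsors, and so a bijection. Thus $\Q_\A$ is an extension.

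Letting $(f,\psi)$ act by $\psi$ defines a modular functor $\F_\A$ over $\Q_\A$, and $\F$ is its pullback along $\xi\mapsto(f,\F(\xi))$. By (C), Lyubashenko's modular functor is a pullback of $\F_\A$ as well. It is therefore equivalent to $\F$.

Finally, fix a structure $\varphi$ as in (iii). Every surface is $\partial H$ for a handlebody $H$, and $\F(H;-)=\hA(H;-)$. So $\varphi$ provides the isomorphisms \eqref{eqsurf}, and they have the three properties listed in (iii). We must show that they are natural for all mapping classes of surfaces, which includes their independence of the choice of $H$ up to the anomaly. By Lemma~\ref{lemdual}, $\F^\star$ is a positive algebra over the reflected extension $\bar\Q$, whose morphisms $H\to H'$ are the morphisms $\bar H\to\bar H'$ of $\Q$. Its restriction to $\Hbdy$ is identified with $\hA$ by $\varphi$. For lifts $\xi$ of $f$ and $\xi'$ of $\bar f$, Proposition~\ref{propunique} therefore gives
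\[
\varphi_{H'}\circ\F^\star(\xi')=\gamma\cdot\F(\xi)\circ\varphi_H\qquad\text{for some}\quad\gamma\in k^\times\ .
\]
This is the asserted projective equivariance. In the model $\F_\A$ it becomes strict: by rescaling, each $\xi$ has exactly one partner $\xi'$ with $\gamma=1$, namely the one for which the pair $(\xi,\xi')$ preserves $\langle-,-\rangle$. By this uniqueness, $\xi\mapsto\xi'$ respects composition and gluing. It is involutive by the symmetry of $\langle-,-\rangle$. It thus lifts orientation reversal to $\Q_\A$ on surfaces with boundary, and $\varphi:\F_\A^\star\to\F_\A$ is an involutive isomorphism of positive $\Q_\A$-algebras.
\end{proof}

\begin{remark}
In the second half of Theorem~\ref{thmmain}, the existence of the structures (i)--(iii) need not be assumed. Theorem~\ref{thmnondeg} gives modularity without them. A modular category is unimodular by \cite[Theorem~1.1]{Shi19} and \cite[Proposition~4.5]{ENO04}, and therefore has a two-sided modified trace \cite[Corollary~6.12]{SS23}. So every strongly rigid simple modular functor admits a reflection equivariant structure.
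\end{remark}

\end{document}
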